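\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times,a4wide}
\usepackage{hyperref}

\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\TT{\mathbb T}
\def\cF{\mathcal F}
\def\cL{\mathcal L}
\def\eps{\varepsilon}
\def\vphi{\varphi}
\def\one{\mathbf 1}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Long lines in large subsets of an arbitrary convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a convex body $K\subseteq\RR^n$ let $L(K,1/2)=\inf_A\sup_\ell|\ell\cap A|$, where $A$ ranges over the subsets of $K$ of half its volume, $\ell$ ranges over lines and $|\cdot|$ denotes length. Elboim and Klartag found the order of this quantity for $\ell_p$ balls and asked for a geometric parameter that governs it in general. We answer their question. For every convex body, up to universal constants,
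\[
L(K,1/2)^4\ \asymp\ \inf\big\{\Var f(X)\ :\ f(x)-|x|^2\text{ is convex}\big\},
\]
where $X$ is uniform in $K$. Thus a shell between two level sets of a convex function is always extremal up to a constant. As an application, the order $n^{1/4}$ of the cube is shared by all isotropic polytopes with $O(n)$ facets or $O(n)$ vertices. The long lines are constructed from solutions of Abreu's equation.
\end{abstract}

\section{Introduction}

A set that occupies half of the $n$-dimensional unit cube must meet some line in length at least $cn^{1/4}$. In the Euclidean ball of volume one, half of the volume lies in a shell that meets every line in bounded length. The two bodies have comparable diameters and covariance matrices, so the difference between them has to be explained by something else. In this paper we identify the relevant parameter.

Following Elboim and Klartag \cite{EK}, for a convex body $K\subseteq\RR^n$ and $0<a<1$ we set
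\[
L(K,a):=\inf_{A}\ \sup_{\ell\text{ line}}|\ell\cap A|,
\]
where $A$ ranges over the Borel subsets of $K$ with $\Vol(A)\ge a\Vol(K)$. It was shown in \cite{EK} that for the $\ell_p$ ball of volume one, the order of $L(K,1/2)$ is
\[
n^{1/4}\quad(p=1,\infty),\qquad(\log n)^{\frac{2-p}{2p}}\quad(1<p\le2),\qquad n^{\frac{p-2}{4p+2}}\quad(2<p<\infty).
\]
Each regime required its own construction, based on the near independence of the coordinates. For a general body of volume one, \cite{EK} announced a constant lower bound and proved the upper bound $Cn^{1/4}\log n$ in isotropic position. The main problem left open there is whether some simple geometric parameter determines the order of $L(K,1/2)$ for every $K$.

Let $\cF$ be the class of functions $f:\RR^n\to\RR$ for which $f(x)-|x|^2$ is convex. With $X$ uniform in $K$, define
\[
\sigma(K):=\inf_{f\in\cF}\sqrt{\Var f(X)}.
\]
The choice $f(x)=|x|^2$ gives the quantity studied in the thin-shell problem. In $\sigma(K)$ the shell may be adapted to the body, as long as the function defining it is at least as convex as $|x|^2$.

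\begin{theorem}\label{thm:main}
Let $n\ge1$, let $K\subseteq\RR^n$ be a convex body and let $0<a<1$. Then
\[
c\,a^{C}\sqrt{\sigma(K)}\ \le\ L(K,a)\ \le\ 3(1-a)^{-1/4}\sqrt{\sigma(K)},
\]
where $c,C>0$ are universal constants. In particular, $L(K,1/2)=\Theta\big(\sqrt{\sigma(K)}\big)$.
\end{theorem}

No assumption is made on the symmetry, smoothness or position of $K$. The upper bound is elementary and is given by a shell $K\cap\{|f|\le s\}$ with $f\in\cF$. The lower bound says that no measurable set does substantially better. For example, if some set containing one percent of $K$ meets every line in length at most $1$, then a shell containing $99$ percent of $K$ meets every line in length at most $C$.

Another consequence is a formula for Cartesian products, with constants that do not depend on the number of factors.

\begin{corollary}\label{cor:product}
For any convex bodies $K_1,\dots,K_m$, of any dimensions,
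\[
L(K_1\times\dots\times K_m,1/2)^4=\Theta\Big(\sum_{i=1}^mL(K_i,1/2)^4\Big).
\]
\end{corollary}

We turn to the exponent $1/4$. A body of volume one is in isotropic position if it is centered and its covariance matrix is scalar. The thin-shell and slicing theorems of Klartag and Lehec \cite{KL1,KL2} give $\Var|X|^2\le Cn$ for such a body, and hence $L(K,1/2)\le Cn^{1/4}$. It was suggested in \cite{EK} that this bound should be attained by ``generic'' bodies. We give a sufficient condition in terms of the half-space depth
\[
d_K(x):=\inf\big\{\Vol(K\cap H)/\Vol(K)\ :\ H\text{ is a half-space containing }x\big\}.
\]

\begin{theorem}\label{thm:depth}
Let $K\subseteq\RR^n$ be a convex body of volume one. Then
\[
L(K,1/2)\ge c\,n^{1/4}\exp\Big(\frac1n\int_K\log d_K\Big).
\]
If $K$ is a polytope with $m$ facets or with $m$ vertices, then $L(K,1/2)\ge c\,(n/m)\,n^{1/4}$.
\end{theorem}

Thus $L(K,1/2)$ has order $n^{1/4}$ for every isotropic polytope with $O(n)$ facets or $O(n)$ vertices. This covers the isotropic images of all sections of the cube, and of all projections of the cross-polytope, of proportional dimension.

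Throughout, $c,C,c_0,C_1,\dots$ are positive universal constants. The values of $c$ and $C$ may differ between occurrences, and $\Theta$ denotes equality up to such constants.

\subsection{Main ideas in the proofs}

As in \cite{EK}, we push the measure in a random direction. Let $\Sigma(x)$ be a field of positive semi-definite matrices and let $Z$ be a standard Gaussian vector. If the law of
\begin{equation}\label{eq:step}
X+\sqrt{2t\Sigma(X)}\,Z
\end{equation}
stays close to that of $X$ for $0\le t\le c$, then any large set meets some line in length of order $\sqrt{\Tr\Sigma}$. At $t=0$ the density of \eqref{eq:step} changes at the rate $q=\sum\partial^2\Sigma_{ij}/\partial x_i\partial x_j$. Maximizing $\int\Tr\Sigma$ subject to a bound on $q$ is dual to the problem defining $\sigma(K)$. The difficulty is to pass from the derivative at $t=0$ to a time of order one, with no loss in the dimension. This takes three steps.

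First, among the fields with a given $q$ we choose one that is the inverse Hessian of a convex function $u$. The resulting equation for $u$ is Abreu's scalar curvature equation from toric K\"ahler geometry \cite{Abreu}. To avoid boundary terms we place $K$ inside a large torus, where the equation was solved by Feng and Sz\'ekelyhidi \cite{FS}. For such a field, the single function $q$ controls all second derivatives of $\Sigma$ in $L^2$. This is the toric form of an identity of Calabi \cite{Cal2}, see Donaldson \cite{Don}. We supplement it with two dimension-free estimates for third derivatives, in the spirit of Calabi \cite{Cal1} and Kolesnikov \cite{Kol}.

Second, we use these estimates to show that the Gaussian step \eqref{eq:step} has almost the same effect on Lebesgue measure as a certain deterministic map. In the coordinates $y=Du(x)$ this map is a gradient. Its image can therefore be bounded from below by the Alexandrov--Bakelman--Pucci method, as in Cabr\'e's proof of the isoperimetric inequality \cite{Cabre}.

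These two steps give long segments covering a small, fixed fraction of $K$, which might miss the given set $A$. In the third step we solve a Poisson equation to find another gradient map, which spreads these segments over almost all of $K$.

\subsection{Extensions and open problems}

We have not determined the optimal dependence on $a$ in Theorem~\ref{thm:main}. We also do not know whether the theorem holds for all log-concave measures, since our estimates for $\Sigma$ use the fact that the density is constant.

The factor $n/m$ in Theorem~\ref{thm:depth} is probably far from optimal when $m$ is large. Corollary~\ref{cor:product}, applied to products of low-dimensional balls, suggests that a polytope of volume one with $m$ facets might satisfy $L(K,1/2)\ge c\,(n/\log(2m/n))^{1/4}$. By Theorem~\ref{thm:main}, this is a question about the variance of convex functions.

\section{Convex shells}\label{sec:shells}

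Both sides in Theorem~\ref{thm:main} scale linearly under dilations, so we assume that $\Vol(K)=1$ and write $\sigma=\sigma(K)$. Since $\cF$ is closed under adding constants, $\sigma=\inf_{f\in\cF}\|f\|_{L^2(K)}$.

\subsection{Upper bound}

The restriction $g$ of $f\in\cF$ to a line satisfies $|g(t)-g(t')|\ge(t-t')^2$ whenever $t,t'$ lie on the same side of its minimum. Hence for every line $\ell$ and every $s>0$,
\begin{equation}\label{eq:shell}
\big|\ell\cap\{|f|\le s\}\big|\le2\sqrt{2s}.
\end{equation}
By Chebyshev's inequality, $K\cap\{|f|\le s\}$ has volume at least $a$ when $s=\|f\|_{L^2(K)}/\sqrt{1-a}$. This proves the upper bound in Theorem~\ref{thm:main}. It also shows that $\sigma>0$, because $L(K,a)>0$ by Fubini's theorem.

\begin{proof}[Proof of Corollary~\ref{cor:product}]
By Theorem~\ref{thm:main} it suffices to show that $\sigma(\prod K_i)^2=\sum\sigma(K_i)^2$. Functions of the form $\sum f_i(x_i)$ give the inequality ``$\le$''. Conversely, let $f\in\cF$ be a function on the product. Each conditional expectation $\EE[f\,|\,X_i]$ belongs to $\cF$ as a function of $X_i$, and by independence $\Var f\ge\sum_i\Var\EE[f\,|\,X_i]$.
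\end{proof}

\subsection{Moments and duality}

We use the following case of the Carbery--Wright inequality \cite{CW}. If $Y$ is a log-concave random vector with a density and $P\ne0$ is a polynomial of degree at most two, then
\begin{equation}\label{eq:CW}
\PP\big(|P(Y)|\le\eps\,(\EE P(Y)^4)^{1/4}\big)\le C\sqrt\eps\qquad(\eps>0).
\end{equation}

\begin{lemma}\label{lem:moments}
For every $f\in\cF$ there is $g\in\cF$ with $\|g\|_{L^4(K)}\le C\|f\|_{L^1(K)}$.
\end{lemma}

\begin{proof}
By uniform approximation on $K$ we may assume that $f$ belongs to a family
\[
f_b(x)=|x|^2+\max_{i\le m}\big(\langle\theta_i,x\rangle+b_i\big),\qquad b\in\RR^m,
\]
with distinct $\theta_i$. The norm $\|f_b\|_{L^1(K)}$ tends to infinity with $|\max_ib_i|$, and coordinates $b_i$ far below the maximal one do not affect it. Hence this norm is minimized by some $g=f_b$.

Let $K_i\subseteq K$ be the convex set on which the $i$th term attains the maximum. Differentiating the norm in $b_i$ gives $\int_{K_i}\operatorname{sign}g=0$. On $K_i$ the function $g$ is thus a quadratic polynomial with median zero, and \eqref{eq:CW} yields $\int_{K_i}g^4\le C\int_{K_i}g_-^4$. Summing over $i$, we get $\int_Kg^4\le C\int_Kg_-^4$.

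The function $F(s)=\Vol(K\cap\{g\le s\})$ is log-concave by the Brunn--Minkowski inequality. With $\alpha=4\|g\|_{L^1(K)}$ we have $F(0)=1/2$ and $F(-\alpha)\le1/4$. Therefore $F(-s\alpha)\le2^{-s}$ for $s\ge1$, and $\int_Kg_-^4\le C\alpha^4$.
\end{proof}

\begin{lemma}\label{lem:dual}
Every neighborhood of $K$ contains the support of a smooth function $q$ with $|q|\le1$ such that $\int q|x|^2\ge c\sigma$ and $\int q\phi\ge0$ for all convex $\phi:\RR^n\to\RR$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:moments}, the convex set $\cF$ is at distance at least $c\sigma$ from the origin in $L^1(K)$. The Hahn--Banach theorem gives $q_0:K\to[-1,1]$ with $\int q_0(|x|^2+\phi)\ge c\sigma$ for all convex $\phi$. Since the convex functions form a cone, $\int q_0\phi\ge0$ and $\int q_0|x|^2\ge c\sigma$. In particular $q_0$ is orthogonal to affine functions. Both inequalities are therefore preserved when $q_0$ is convolved with a smooth probability density of small support.
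\end{proof}

\section{Gaussian perturbations on a torus}\label{sec:torus}

The convex body plays no role in this section. Fix $\Lambda>0$ and let $\TT=\RR^n/\Lambda\mathbb Z^n$. Integrals are over $\TT$ with respect to Lebesgue measure $dx$, unless indicated otherwise. A \emph{potential} is a smooth function $u$ on $\RR^n$ with $D^2u>0$ such that $u-N|x|^2/2$ is $\Lambda\mathbb Z^n$-periodic for some $N>0$.

Let $\vphi$ be the Legendre transform of $u$. Then $\vphi(y)-|y|^2/(2N)$ is $N\Lambda\mathbb Z^n$-periodic, and we regard functions on $\TT$ also as periodic functions of $y=Du(x)$. The symbol $D$ denotes derivatives in $x$, while $\nabla$, $\partial_i$ and lower indices on functions denote derivatives in $y$. Put
\[
\Sigma=\nabla^2\vphi=(D^2u)^{-1},\qquad S=\Tr\Sigma,\qquad W=-\log\det\Sigma.
\]
Thus $x=\nabla\vphi(y)$, $dx=e^{-W}dy$ and $\nabla v=\Sigma\,Dv$. Write $(\vphi^{ij})=\Sigma^{-1}$ and $\partial^i=\vphi^{ij}\partial_j=\partial/\partial x_i$, with summation over repeated indices. The operators $\partial^i$ commute, and for functions on $\TT$,
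\begin{equation}\label{eq:parts}
\int\partial^iF=0,\qquad\int\partial_iF=\int FW_i.
\end{equation}

We write $|\cdot|_\vphi$ and $\langle\cdot,\cdot\rangle_\vphi$ for the norm and inner product of tensors in the Riemannian metric $\vphi_{ij}\,dy_idy_j$, and we put $\|F\|^2=\int|F|_\vphi^2$. Pointwise computations are done in \emph{normalized coordinates}, that is, after a linear change of variables making $\Sigma=\Id$ at the point in question. There $|\cdot|_\vphi$ is the Hilbert--Schmidt norm. The operator
\[
\cL v=\vphi^{ij}v_{ij}=\partial^iv_i
\]
satisfies $\int w\,\cL v=-\int\langle\nabla w,\nabla v\rangle_\vphi$. Since $|\nabla^2v|_\vphi^2=\partial^iv_j\,\partial^jv_i$, two integrations by parts give
\begin{equation}\label{eq:hess}
\|\nabla^2v\|=\|\cL v\|.
\end{equation}
Differentiating the definition of $W$ we find
\begin{equation}\label{eq:ids}
\partial^j\vphi_{ij}=-W_i,\qquad\cL\vphi_{ij}=B_{ij}-W_{ij},\qquad\text{where }B_{ij}:=\vphi^{ac}\vphi^{bd}\vphi_{abi}\vphi_{cdj}.
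\end{equation}
The \emph{scalar curvature} of $u$ is
\[
h:=\cL W=-\partial^i\partial^j\Sigma_{ij}.
\]
Finally, let $\kappa:=|B|_\vphi+|\nabla^4\vphi|_\vphi+|\nabla^2W|_\vphi$.

If $T=\nabla^3\vphi$ is viewed as a map from vectors to matrices, then $T^*T=B$. Hence the tensor $P_{ijab}=\vphi_{ijk}\vphi^{kl}\vphi_{lab}$, which represents $TT^*$, has $|P|_\vphi=|B|_\vphi$. We also obtain a rule that will be used repeatedly: \emph{contracting a tensor with $\nabla^3\vphi$ over one or two indices multiplies its norm by at most $\sqrt\kappa$.} For example, $\nabla S$ is the contraction of $\nabla^3\vphi$ with the Euclidean metric, whose norm is $(\Tr\Sigma^2)^{1/2}\le S$. Thus
\begin{equation}\label{eq:gradS}
|\nabla S|_\vphi\le\sqrt\kappa\,S.
\end{equation}
The next two claims are proved in Appendix~\ref{sec:app}.

\begin{claim}\label{claim:kappa}
We have $\|\kappa\|\le10\|h\|$.
\end{claim}

\begin{claim}\label{claim:third}
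For every $v\in C^\infty(\TT)$,
\[
\int\frac{|\nabla^3v|_\vphi^2}{(1+|\nabla^2v|_\vphi)^2}\le C\big(\|\nabla\cL v\|^2+\|h\|\,\|\cL v\|\big).
\]
\end{claim}

\subsection{Gradient maps}

For $U\in C^\infty(\TT)$ let $\lambda(U)$ be the smallest eigenvalue of $\Id+\Sigma^{-1}\nabla^2U$. Let $J_U$ be the determinant of this matrix where $\lambda(U)\ge0$, and let $J_U=0$ elsewhere. Applying $s\le e^{s-1}$ to all the eigenvalues, or to all but the smallest, we get
\begin{equation}\label{eq:J}
J_U\le e^{\cL U}\min\{1,e\lambda(U)_+\}.
\end{equation}

\begin{lemma}\label{lem:ABP}
We have $|x_i-y_i/N|\le\Lambda/2$ everywhere. Moreover, for every $U\in C^\infty(\TT)$ and every Borel set $E\subseteq\TT$,
\[
\Vol(E)\le\int J_U\,\one\big\{x+\nabla U\in E,\ \max_i|U_i|\le\Lambda\big\}.
\]
\end{lemma}

\begin{proof}
Given $z\in\RR^n$, let $y$ minimize $\vphi+U-\langle z,\cdot\rangle$. At this point $z=x+\nabla U$ and $\lambda(U)\ge0$. Comparing the values at $y$ and at $y\pm N\Lambda e_i$ gives $|z_i-y_i/N|\le\Lambda/2$. The case $U=0$ is the first assertion. For general $U$ it follows that $|U_i|=|z_i-x_i|\le\Lambda$ at the minimizer. The second assertion now follows from the area formula.
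\end{proof}

\subsection{Comparing a Gaussian step with a gradient map}

Given $t>0$, let $\tilde h$ be the solution of $\tilde h-t\cL\tilde h=h$ on $\TT$ and put $\tilde W=W+t\tilde h$. The maximum principle and an integration by parts give
\begin{equation}\label{eq:tilde}
\cL\tilde W=\tilde h,\qquad\max|\tilde h|\le\max|h|,\qquad\|\tilde h\|^2+t\|\nabla\tilde h\|^2\le\|h\|^2.
\end{equation}
From now on $Z$ is a standard Gaussian vector in $\RR^n$, and $\PP$, $\EE$ refer to $Z$ unless stated otherwise.

\begin{proposition}\label{prop:step}
Let $t>0$, $R\ge4$ and $v,\chi\in C^\infty(\TT)$ with $0\le\chi\le1$. Define
\begin{align*}
\Omega&=\big\{|\nabla^2v|_\vphi\le R,\quad\lambda(v)\ge4/R,\quad t|\nabla^2\tilde W|_\vphi\le1/R\big\},\\
\eps^2&=t^2\|h\|^2+t\big(\|h\|\,\|\cL v\|+\|\nabla\cL v\|^2+\|\nabla\chi\|^2\big).
\end{align*}
There is a function $\zeta$ with $\chi\one_\Omega\le\zeta\le\chi$ such that for every Borel set $E\subseteq\TT$,
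\[
\bigg|\Big(\int\zeta^2\,\PP\big(x+\nabla v+\sqrt{2t\Sigma}\,Z\in E\big)\Big)^{1/2}-\Big(\int\zeta^2\,\one_E\big(x+\nabla v+t\nabla\tilde W\big)\Big)^{1/2}\bigg|\le CR^C\eps.
\]
\end{proposition}

\begin{proof}
Replacing $u$ by $u/t$ and $v$ by $v/t$ multiplies $\Sigma$, $\cL$ and $h$ by $t$ and leaves the vector field $\nabla v$ unchanged. So we may assume that $t=1$. In this proof $\lesssim$ hides a factor $CR^C$.

\medskip\noindent\emph{The cutoff.} Let $\eta$ equal $1$ on $(-\infty,1]$, equal $0$ on $[2,\infty)$ and be linear in between. Define the Lipschitz function
\[
\zeta=\chi\cdot\eta\big(|\nabla^2v|_\vphi/R\big)\cdot\eta\big(5-R\lambda(v)\big)\cdot\eta\big(R|\nabla^2\tilde W|_\vphi\big)
\]
and the error function
\[
\mathcal E=\kappa+|\nabla\chi|_\vphi+\sum_{w\in\{v,\tilde W\}}\Big(\frac{|\nabla^3w|_\vphi}{1+|\nabla^2w|_\vphi}+\sqrt{\kappa|\nabla^2w|_\vphi}+|\nabla\cL w|_\vphi\Big).
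\]
By \eqref{eq:hess}, \eqref{eq:tilde} and the two claims, $\|\mathcal E\|\le C\eps$.

Both $|\nabla^2w|_\vphi$ and $\lambda(w)$ are $1$-Lipschitz functions of the matrix $\Sigma^{-1/2}\nabla^2w\,\Sigma^{-1/2}$. Differentiating this matrix in normalized coordinates shows that their gradients have norm at most $|\nabla^3w|_\vphi+\sqrt\kappa|\nabla^2w|_\vphi$. For $0\le r\le1$ put $U=v+(1-r)\tilde W$ and $\psi=\vphi+U$. Almost everywhere on $\{\zeta>0\}$ we then have
\begin{equation}\label{eq:good}
\nabla^2\psi\ge\Sigma/R,\qquad|\nabla^2U|_\vphi\lesssim1,\qquad|\nabla\zeta|_\vphi+|\nabla^3U|_\vphi+\sqrt\kappa|\nabla^2U|_\vphi+|\nabla\cL U|_\vphi\lesssim\mathcal E.
\end{equation}

\medskip\noindent\emph{The interpolation.} Fix a smooth $g:\TT\to[0,1]$ and let $Y=\nabla\psi+\sqrt{2r\Sigma}\,Z$. Define the following functions of $x$ and $r$:
\[
\bar g=\EE g(Y),\qquad g^{i_1\dots i_k}=\EE(D_{i_1}\cdots D_{i_k}g)(Y).
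\]
We need to compare the values of $\Phi(r)=\int\zeta^2\bar g$ at $r=0$ and $r=1$. Bessel's inequality for the Hermite polynomials of degree $k$ gives
\begin{equation}\label{eq:hermite}
\big|(g^{i_1\dots i_k})\big|_\vphi^2\le k!\,(2r)^{-k}\,\EE g(Y)^2\le k!\,(2r)^{-k}\bar g.
\end{equation}
Differentiating a Gaussian integral with respect to its mean and covariance gives, for any string of indices $I$,
\begin{equation}\label{eq:chain}
\partial_lg^I=\psi_{la}g^{Ia}+r\vphi_{lab}g^{Iab},\qquad\frac{\partial\bar g}{\partial r}=\vphi_{ij}g^{ij}-\tilde W_ig^i.
\end{equation}
By \eqref{eq:parts} we have $\int\zeta^2W_ig^i=\int\partial_i(\zeta^2g^i)$. When this is expanded using \eqref{eq:chain}, the term $\vphi_{ij}g^{ij}$ in $\Phi'$ cancels and we are left with
\[
-\Phi'(r)=\int(\zeta^2\tilde h_i+2\zeta\zeta_i)g^i+\int\zeta^2U_{ij}g^{ij}+r\int\zeta^2\vphi_{ijk}g^{ijk}=:I_1+I_2+I_3.
\]
We claim that
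\begin{equation}\label{eq:I}
|I_1|+|I_2|+|I_3|\lesssim r^{-1/2}\int\zeta\sqrt{\bar g}\;\mathcal E\,(1+\sqrt\kappa).
\end{equation}
For $I_1$ this follows at once from \eqref{eq:good} and \eqref{eq:hermite}.

For $I_2$ let $M=\nabla^2U(\nabla^2\psi)^{-1}$ and $Q=M\Sigma=\nabla^2U-M\nabla^2U$. In normalized coordinates, both have Hilbert--Schmidt norm $\lesssim1$ on $\{\zeta>0\}$. Solve \eqref{eq:chain} with $I=j$ for $g^{ij}$ and integrate by parts. This gives
\[
I_2=-\int\partial^k(\zeta^2Q_{jk})\,g^j-r\int\zeta^2Q_{jk}\vphi^{kl}\vphi_{lab}\,g^{jab}.
\]
In normalized coordinates,
\[
\partial^kQ_{jk}=U_{jkk}-M_{jb}U_{bkk}-U_{jak}M_{ka}+M_{jc}(\vphi_{cdk}+U_{cdk})M_{kd},
\]
and $U_{jkk}=(\cL U)_j+\vphi_{jab}U_{ab}$. Since the norms of $M$ and $Q$ are at most $R|\nabla^2U|_\vphi$, the contraction rule and \eqref{eq:good} show that this vector has norm $\lesssim\mathcal E$. So does the tensor $Q_{jk}\vphi_{kab}$. Now \eqref{eq:hermite} with $k=1,3$ gives the bound for $I_2$.

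For $I_3$ we use \eqref{eq:chain} in the form $g^{ijk}=\partial^kg^{ij}-\vphi^{kl}(U_{la}g^{ija}+r\vphi_{lab}g^{ijab})$. Integration by parts gives
\[
I_3=-r\int\Big[\big(\zeta^2\cL\vphi_{ij}+2\zeta\,\partial^k\zeta\,\vphi_{ijk}\big)g^{ij}+\zeta^2\vphi_{ijk}\vphi^{kl}U_{la}\,g^{ija}+r\zeta^2P_{ijab}\,g^{ijab}\Big].
\]
The tensors $\cL\vphi_{ij}$ and $P$ have norm at most $\kappa$, by \eqref{eq:ids}. The other two terms are handled by the contraction rule and \eqref{eq:good}. Together with \eqref{eq:hermite} for $k=2,3,4$, this proves \eqref{eq:I}.

\medskip\noindent\emph{Conclusion.} Since $\zeta^2\bar g\le1$, H\"older's inequality turns \eqref{eq:I} into
\[
|\Phi'(r)|\lesssim r^{-1/2}\big(\eps\,\Phi^{1/2}+\eps^{3/2}\Phi^{1/4}\big)\lesssim r^{-1/2}\eps\sqrt{\Phi+\eps^2}.
\]
Integrating in $r$ gives $|\sqrt{\Phi(1)}-\sqrt{\Phi(0)}|\lesssim\eps$. Both $\Phi(0)$ and $\Phi(1)$ are integrals of $g$ against finite measures on $\TT$, so the bound extends to $g=\one_E$.
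\end{proof}

\section{Lower bound for general convex bodies}\label{sec:lower}

We return to a body $K$ of volume one. We will work with a sequence of potentials $u_N$, where $N=1,2,\dots$, and suppress $N$ from the notation. In this section $O(\cdot)$ and $o(\cdot)$ refer to the limit $N\to\infty$ and may depend on everything except $N$. The constants $c,C$ remain universal.

\begin{proposition}\label{prop:potentials}
Let $0<\delta\le1$. There are a convex body $K^+\supseteq K$ with $\Vol(K^+)\le1+\delta$, a function $f\in\cF$ with $\int_{K^+}f^4\le C\sigma^4$, and a period $\Lambda$ with $K^+\subseteq\{|x|\le\Lambda/100\}$, for which the following holds. There are potentials $u_N$ and a fixed smooth function $\xi$ with $\one_K\le\xi\le\one_{K^+}$ such that:
\begin{enumerate}
\item[(i)] $|h|\le2\cdot\one_{K^+}$ and $\|\nabla\xi\|\le C+o(1)$.
\item[(ii)] $c\sigma\le\int S=O(1)$ and $\int_{\TT\setminus K^+}S=o(1)$.
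\item[(iii)] $\|\nabla W\|=O(1)$. Also $\|\nabla v\|=O(1)$ for any sequence $v\in C^\infty(\TT)$ with $|\cL v|\le O(1)\,\xi$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:fast}
There is a universal constant $c_0\in(0,1)$ such that, for these potentials and all sufficiently large $N$,
\[
\Vol\big(K^+\cap\{S\ge c_0\sigma\}\big)\ge2c_0.
\]
\end{lemma}

We record some consequences of Proposition~\ref{prop:potentials}. By (i) we have $\|h\|\le3$ and $\|\kappa\|\le30$. Fix $0<t\le1$, let $v$ be as in (iii), and put $U=v+t\tilde W$. Then $\|\nabla U\|=O(1)$ by \eqref{eq:tilde}. The Euclidean length of $\nabla U$ is at most $\sqrt S\,|\nabla U|_\vphi$, so by (ii) $\nabla U\to0$ in $L^1(\TT\setminus K^+)$. As $K^+$ is closed, the points $x\notin K^+$ with $x+\nabla U\in K^+$ have volume $o(1)$. Since $J_U=O(1)$, Lemma~\ref{lem:ABP} gives
\begin{equation}\label{eq:cover}
\Vol(E)\le\int_{K^+}J_U\,\one_E(x+\nabla U)+o(1)\qquad\text{for Borel }E\subseteq K^+.
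\end{equation}
We also note that by \eqref{eq:CW},
\begin{equation}\label{eq:small}
\PP\big(|\sqrt\Sigma\,Z|\le s\sqrt S\big)\le Cs\qquad(s>0).
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $A\subseteq K$ have volume at least $a$. Apply Proposition~\ref{prop:potentials} with $\delta=\min\{c_0,a/100\}$, and put $M=\log(100/a)$. Fix a smooth $\theta:\RR\to[0,1]$ that vanishes on $(-\infty,1/2]$ and equals $1$ on $[1,\infty)$. Set
\[
\chi_0=\theta\big(S/(c_0\sigma)\big),\qquad\chi=\theta\big(2S/(c_0\sigma)\big).
\]
Then $\chi=1$ wherever $\chi_0>0$. For large $N$ the set $\{S\ge c_0\sigma/4\}$ has volume at most $3$, by (ii). Hence \eqref{eq:gradS} and $\|\kappa\|\le30$ give $\|\nabla\chi_0\|+\|\nabla\chi\|\le C$.

By Lemma~\ref{lem:fast}, $p:=\int\xi\chi_0/\int\xi\ge c_0/2$. Let $v$ solve the equation
\[
\cL v=\frac Mp\,\xi\,(\chi_0-p)
\]
on $\TT$, whose right-hand side has integral zero. Then
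\begin{equation}\label{eq:v}
|\cL v|\le CM\xi,\qquad\|\cL v\|+\|\nabla\cL v\|\le CM.
\end{equation}

Fix $0<t\le1$, and let $U=v+t\tilde W$ and $A'=\{x\in K^+:x+\nabla U\in A\}$. By \eqref{eq:cover} we have $\int_{A'}J_U\ge a-o(1)$, and by \eqref{eq:J} we have $J_U\le e^{\cL U}\le J_0:=(2/a)^{C_1}$. We show that most of this integral comes from $\Omega\cap\{\chi=1\}$, where $\Omega$ is the set from Proposition~\ref{prop:step}.

On $\{\chi_0=0\}$ we have $\cL U\le2-M\xi$. Therefore
\[
\int_{K^+\cap\{\chi_0=0\}}J_U\le e^2(e^{-M}+\delta)\le a/5.
\]
By \eqref{eq:hess}, the sets $\{|\nabla^2v|_\vphi>R\}$ and $\{t|\nabla^2\tilde W|_\vphi>1/R\}$ have volumes at most $CM^2/R^2$ and $Ct^2R^2$. At all other points outside $\Omega$ we have $\lambda(U)\le5/R$. Thus by \eqref{eq:J},
\[
\int_{K^+\setminus\Omega}J_U\le CJ_0\Big(\frac{M^2}{R^2}+t^2R^2+\frac1R\Big)\le a/5,
\]
provided that $R=(2/a)^{C_2}$ and $t\le t_0:=(a/2)^{C_3}$, with $C_2$ and then $C_3$ chosen large enough. It follows that for large $N$,
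\[
\Vol\big(A'\cap\Omega\cap\{\chi=1\}\big)\ge4\alpha,\qquad\text{where }\alpha:=a/(8J_0).
\]

Now apply Proposition~\ref{prop:step} with $E=A$. By \eqref{eq:v} we have $\eps^2\le CtM^2$, so after enlarging $C_3$ the error $CR^C\eps$ is at most $\sqrt\alpha$. Hence for every $0<t\le t_0$,
\[
\liminf_{N\to\infty}\int\chi^2\,\PP\big(x+\nabla v+\sqrt{2t\Sigma}\,Z\in A\big)\ge\alpha.
\]
The functions $v$ and $\chi$ do not depend on $t$. By Fatou's lemma, for some large $N$,
\[
\int\chi^2\,\EE\int_0^1\one_A\big(x+\nabla v+\tau\sqrt{2t_0\Sigma}\,Z\big)\,d\tau\,dx\ge\alpha/2.
\]
Recall that $\int\chi^2\le3$ and that $S\ge c_0\sigma/4$ where $\chi>0$. By \eqref{eq:small}, the event $|\sqrt\Sigma Z|\le c\alpha\sqrt\sigma$ contributes at most $\alpha/4$ to the last integral. So there is a segment in $\RR^n$ of length at least $l:=c\alpha\sqrt{t_0\sigma}$, a fraction at least $\alpha/12$ of which lies in $A+\Lambda\mathbb Z^n$.

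By subdividing the segment, we may assume that its length is between $l$ and $2l$. Since $l\le\sqrt\sigma\le\Lambda/100$, it then meets only one translate of $A$. Hence some line meets $A$ in length at least $\alpha l/12\ge ca^C\sqrt\sigma$.
\end{proof}

It remains to prove Proposition~\ref{prop:potentials} and Lemma~\ref{lem:fast}.

\subsection{Construction of the potentials}

The following is \cite[Theorem 1]{FS}, after rescaling $x$ and $u$.

\begin{theorem}[Feng and Sz\'ekelyhidi]\label{thm:FS}
Let $n\ge1$ and $N,\Lambda>0$. Every $h\in C^\infty(\TT)$ with $\int h=0$ is the scalar curvature of a potential $u$ for which $u-N|x|^2/2$ is periodic.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:potentials}]
Lemma~\ref{lem:moments} gives $f\in\cF$ with $\int_Kf^4\le C\sigma^4$. Choose a smooth function $\omega$ on $\RR^n$ that is negative on $K$, is radial outside some ball and satisfies $D^2\omega>0$. We require $K^+:=\{\omega\le3\}$ to be so close to $K$ that $\Vol(K^+)\le1+\delta$ and $\int_{K^+}f^4\le2C\sigma^4$. If $K\subseteq\{|x|\le r\}$ with $r\ge1$, such a function is obtained by convolving
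\[
\max\big\{k\operatorname{dist}(x,K)+|x|^2/(2r^2)-1,\ |x|^2-2r^2\big\},
\]
for large $k$, with a radial mollifier of small support. Take $\Lambda$ so large that $K^+\subseteq\{|x|\le\Lambda/100\}$ and $\omega$ is radial near the boundary of the cube $Q=[-\Lambda/2,\Lambda/2]^n$. We identify $Q$ with $\TT$.

Let $q$ be given by Lemma~\ref{lem:dual}, with support in $\{\omega<0\}$. Let $\beta\ge0$ be smooth, positive on $\{\omega\le1\}$, supported in $\{\omega\le2\}$, and so small that $|\Delta(\beta^2)|\le1$. Here $\Delta$ is the Euclidean Laplacian in $x$. Put
\[
h=-q-\Delta(\beta^2)
\]
and let $u_N$ be given by Theorem~\ref{thm:FS}. Let $\xi=\xi_0(\omega)$, where $\xi_0:\RR\to[0,1]$ is a fixed smooth function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$.

Suppose that $\phi$ is smooth on $Q$ and radial near $\partial Q$. We integrate by parts twice. By periodicity of $\Sigma$, all boundary terms cancel between opposite faces except those containing the normal derivative of $\phi$. Thus
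\begin{equation}\label{eq:test}
\int_Q\Tr(\Sigma D^2\phi)=-\int_Qh\phi+2\sum_{i=1}^n\int_{Q\cap\{x_i=\Lambda/2\}}\Sigma_{ii}\,D_i\phi.
\end{equation}
Let $b_N\ge0$ be the boundary term for $\phi=|x|^2/2$, so that $\int S=-\frac12\int_Qh|x|^2+b_N$. For any other fixed $\phi$ the boundary term is $O(b_N)$.

Next we test the equation against the solution itself, as in \cite{Don}. The periodic function $u-N|x|^2/2$ produces no boundary term, so
\[
n\Lambda^n-N\int S=-\int_Qh\,\big(u-N|x|^2/2\big).
\]
Since $\int qu\ge0$, this gives
\begin{equation}\label{eq:energy}
n\Lambda^n=Nb_N-\int_Qhu\ \ge\ Nb_N+\int\beta^2\Delta u.
\end{equation}
In particular $b_N\to0$. As $-\int_Qh|x|^2\ge\int q|x|^2\ge c\sigma$, the first half of (ii) follows.

Now take $\phi=\Psi(\omega)$ in \eqref{eq:test}, with $\Psi$ smooth, convex and non-decreasing. We obtain
\[
\int_Q\Big(\Psi'(\omega)\Tr(\Sigma D^2\omega)+\Psi''(\omega)\langle\Sigma D\omega,D\omega\rangle\Big)=-\int_Qh\,\Psi(\omega)+o(1).
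\]
If $\Psi$ vanishes on $(-\infty,2]$ and $\Psi'(3)>0$, the right-hand side is $o(1)$ and we get the second half of (ii). If $\Psi$ vanishes on $(-\infty,0]$ and $\Psi''=(\xi_0')^2$, we get $\|\nabla\xi\|^2\le C+o(1)$. This proves (i).

For any $v\in C^\infty(\TT)$ we have $|Dv|^2\le\Delta u\cdot|\nabla v|_\vphi^2$. Hence \eqref{eq:energy} gives $\int\beta|Dv|\le O(1)\|\nabla v\|$. If $|\cL v|\le O(1)\xi$, then $\cL v$ is bounded, has integral zero and is supported in the convex body $\{\omega\le1\}$. The $L^1$ Poincar\'e inequality on this body yields
\[
\|\nabla v\|^2=-\int v\,\cL v\le O(1)\int\beta|Dv|\le O(1)\|\nabla v\|.
\]
In the same way, $\|\nabla W\|^2=\int qW-2\int\beta\langle D\beta,DW\rangle\le O(1)\|\nabla W\|$. This proves (iii).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:fast}}

We know that $\int S\ge c\sigma$, and we must rule out that this integral comes from a set of small volume. The first claim is a dimension-free tail bound in the limit $N\to\infty$. The second one allows us to integrate it.

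\begin{claim}\label{claim:tail}
For all $\gamma\ge C$ we have $\displaystyle\limsup_{N\to\infty}\Vol\big(K^+\cap\{S\ge\gamma\sigma\}\big)\le C\gamma^{-4/3}$.
\end{claim}

\begin{claim}\label{claim:UI}
We have $\displaystyle\lim_{\gamma\to\infty}\ \sup_N\int_{\{S>\gamma\}}S=0$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:fast}]
The two claims and Fatou's lemma give
\[
\limsup_{N\to\infty}\int_{K^+}(S-\gamma\sigma)_+\le C\gamma^{-1/3}\sigma.
\]
Take $\gamma$ to be a large universal constant. By (ii), $\int_{K^+}\min\{S,\gamma\sigma\}\ge c\sigma$ for large $N$. The lemma follows since $\Vol(K^+)\le2$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:tail}]
Fix $s\ge1$ and $0<t\le1$. Let $E=K^+\cap\{|f|\le s\sigma\}$, so that $\Vol(K^+\setminus E)\le Cs^{-4}$. Choose a smooth $\chi:\TT\to[0,1]$, independent of $N$, that equals $1$ on $K^+$ and whose support has volume at most $\Vol(K^+)+t^2$. By (ii), $\|\nabla\chi\|=o(1)$. Hence $\int\chi\tilde h=-\int\langle\nabla\chi,\nabla\tilde W\rangle_\vphi=o(1)$. Since $|\tilde h|\le2$, it follows that
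\[
\int_{K^+}e^{t\tilde h}\le\Vol(K^+)+Ct^2+o(1).
\]
Let $E'=\{x\in K^+:x+t\nabla\tilde W\in E\}$. By \eqref{eq:J} and \eqref{eq:cover}, $\int_{E'}e^{t\tilde h}\ge\Vol(E)-o(1)$. Subtracting, we get
\[
\Vol(K^+\setminus E')\le C(s^{-4}+t^2)+o(1).
\]
Apply Proposition~\ref{prop:step} with $v=0$, $R=4$ and the set $\TT\setminus E$. Here $\eps^2\le Ct^2+o(1)$ and $\Vol(\TT\setminus\Omega)\le Ct^2$. Therefore
\[
\limsup_{N\to\infty}\int_{K^+}\PP\big(x+\sqrt{2t\Sigma}\,Z\notin E\big)\le C(s^{-4}+t^2).
\]
Replace $t$ by $\tau^2t$ and integrate over $\tau\in(0,1)$. Writing $\rho(x,Z)$ for the fraction of the segment $[x,x+\sqrt{2t\Sigma}\,Z]$ that lies outside $E+\Lambda\mathbb Z^n$, we obtain
\begin{equation}\label{eq:fraction}
\limsup_{N\to\infty}\int_{K^+}\EE\rho(x,Z)\le C(s^{-4}+t^2).
\end{equation}

If a segment meets at least two of the translates of $K^+$ by $\Lambda\mathbb Z^n$, then at most a tenth of its length lies in these translates, because $K^+\subseteq\{|x|\le\Lambda/100\}$. Otherwise it meets $E+\Lambda\mathbb Z^n$ in length at most $3\sqrt{s\sigma}$, by \eqref{eq:shell}. So $\rho\ge1/2$ whenever the segment is longer than $6\sqrt{s\sigma}$. By \eqref{eq:small}, this has probability at least $1/2$ when $tS(x)\ge C_4s\sigma$. The claim follows from \eqref{eq:fraction} with $s=\gamma^{1/3}$ and $t=C_4\gamma^{-2/3}$.
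\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:UI}]
Fix an index $i$. For $0<t\le1$ we have $\int e^{th}\le\Lambda^n+Ct^2$. On the other hand, Lemma~\ref{lem:ABP} with $U=tW$ and $E=\TT$ shows that the integral of $e^{th}$ over $\{t|W_i|\le\Lambda\}$ is at least $\Lambda^n$. Thus $\Vol\{|W_i|>\Lambda/t\}\le Ct^2$, and so $\int|W_i|^{3/2}=O(1)$.

The function $w=x_i-y_i/N$ is periodic. By Lemma~\ref{lem:ABP}, \eqref{eq:ids} and a direct computation,
\[
|w|\le\Lambda/2,\qquad\cL w=-W_i,\qquad|\nabla w|_\vphi^2\ge\Sigma_{ii}-2.
\]
Let $0\le\chi\le1$ be a smooth function of $S/\gamma$ that vanishes when $S\le\gamma/2$ and equals $1$ when $S\ge\gamma$. By \eqref{eq:gradS}, $|\nabla\chi|_\vphi^2\le C\kappa\one_{\{S>\gamma/2\}}$. Integrating $\chi^2w\,\cL w$ by parts, we get
\[
\int\chi^2|\nabla w|_\vphi^2\le2\int\chi^2|wW_i|+4\int w^2|\nabla\chi|_\vphi^2.
\]
Let $V=\Vol\{S>\gamma/2\}$. H\"older's inequality and summation over $i$ give
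\[
\int_{\{S>\gamma\}}S\le O(1)\big(V+V^{1/3}+V^{1/2}\big),
\]
while $V\le O(1)/\gamma$ by (ii). The implied constants depend on neither $N$ nor $\gamma$.
\end{proof}

\section{The case of polytopes}\label{sec:polytopes}

In this section we prove Theorem~\ref{thm:depth}. We use the following recent inequality of Letwin \cite[Theorem 1.2]{Letwin}, which is not needed elsewhere in the paper. If $Y$ is a centered log-concave random vector with identity covariance and $M$ is a symmetric matrix, then
\begin{equation}\label{eq:letwin}
\Var\langle MY,Y\rangle\le8\Tr M^2.
\end{equation}
Theorem~\ref{thm:depth} follows from Theorem~\ref{thm:main}, Jensen's inequality and the next two lemmas.

\begin{lemma}
If $\Vol(K)=1$ then $\sigma(K)\ge c\sqrt n\int_Kd_K^{2/n}$.
\end{lemma}

\begin{proof}
Let $\vphi(y)=\log\int_Ke^{\langle y,z\rangle}dz$. Its Legendre transform is the entropic barrier of Bubeck and Eldan \cite{BE}. The map $y\mapsto x=\nabla\vphi(y)$ is a diffeomorphism from $\RR^n$ onto the interior of $K$, and the notation and pointwise identities of Section~\ref{sec:torus} apply. The derivatives of $\vphi$ at $y$ are the cumulants of the log-concave vector $X_y$ with density $e^{\langle y,z\rangle-\vphi(y)}\one_K(z)$.

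In normalized coordinates $Y=X_y-x$ is centered with identity covariance, and
\[
\vphi_{ijk}=\Cov(Y_iY_j,Y_k),\qquad\cL\vphi_{ij}=\Cov(Y_iY_j,|Y|^2)-2\delta_{ij}.
\]
By \eqref{eq:letwin} and the Cauchy--Schwarz inequality, $B\le8\Id$ and the matrix $(\cL\vphi_{ij})$ has Hilbert--Schmidt norm at most $C\sqrt n$. Hence \eqref{eq:ids} gives $|\nabla W|_\vphi+|\nabla^2W|_\vphi\le C\sqrt n$ everywhere.

Let $f\in\cF$ be smooth. We have the identities
\[
\partial^i(fW_i+f_i)=fh+\Tr(\Sigma D^2f),\qquad\partial^i(hW_i-W_j\partial^jW_i)=h^2-|\nabla^2W|_\vphi^2.
\]
The right-hand sides are bounded, and we claim that they integrate to zero over $K$. Assume that $0$ is an interior point of $K$, and let $x$ be a boundary point of $(1-\eps)K$ with outer unit normal $\nu$. The log-concave variable $\langle X_y-x,\nu\rangle$ is centered and is at most $\eps\operatorname{diam}K$. Therefore $\langle\Sigma\nu,\nu\rangle^{1/2}\le C\eps\operatorname{diam}K$. The two vector fields above are bounded in $|\cdot|_\vphi$, so their fluxes through the boundary of $(1-\eps)K$ tend to zero with $\eps$. This proves the claim, and we obtain
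\[
2\int_KS\le\int_K\Tr(\Sigma D^2f)\le\|f\|_{L^2(K)}\|h\|_{L^2(K)}\le C\sqrt n\,\|f\|_{L^2(K)}.
\]
By mollification this holds for all $f\in\cF$, so $\sigma(K)\ge cn^{-1/2}\int_KS$.

Finally, the entropy of $X_y$ equals $\log\int_Ke^{\langle y,z-x\rangle}dz$, which is at least $\log d_K(x)$. Since Gaussians maximize entropy for a given covariance, $S\ge n(\det\Sigma)^{1/n}\ge cn\,d_K(x)^{2/n}$.
\end{proof}

\begin{lemma}
Let $X$ be uniform in a polytope $K\subseteq\RR^n$ with $m$ facets or with $m$ vertices. Then $\EE\log d_K(X)\ge-n\log(Cm/n)$.
\end{lemma}

\begin{proof}
Suppose that $K$ has $m$ facets. By affine invariance we may assume that $\Cov X=\Id$, and then $\Vol(K)\le(2\pi e)^{n/2}$. Let $s_i(x)$ be the distance from $x$ to the hyperplane of the $i$th facet. The variable $s_i(X)$ is log-concave with variance one, so its density is at most $1$.

The symmetric set $K_x=(K-x)\cap(x-K)$ is an intersection of slabs of half-widths $s_i(x)$, and $d_K(x)\ge\Vol(K_x)/(2\Vol(K))$. Let $F(s)=\PP(|Z_1|\le s)$. By \v Sid\'ak's inequality \cite{Sidak}, the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. Hence for any $\eps>0$,
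\[
\Vol(K_x)\ge\eps^n\,\PP(\eps Z\in K_x)\ge\eps^n\prod_{i=1}^mF\big(s_i(x)/\eps\big).
\]
We have $\EE\log F(s_i(X)/\eps)\ge\eps\int_0^\infty\log F\ge-C\eps$. The choice $\eps=n/m$ gives the required bound.

If $K$ has $m$ vertices, triangulate it into simplices spanned by its vertices and sharing one common vertex. There are at most $\binom mn$ of them. If the simplex $\Delta_j$ has relative volume $p_j$, then $d_K\ge p_jd_{\Delta_j}$ on $\Delta_j$. Applying the first case to each simplex, we get
\[
\EE\log d_K(X)\ge\sum_jp_j\log p_j-Cn\ge-\log\binom mn-Cn\ge-n\log(Cm/n).\qedhere
\]
\end{proof}

\appendix

\section{Proofs of Claim~\ref{claim:kappa} and Claim~\ref{claim:third}}\label{sec:app}

We omit the subscript $\vphi$ from norms and inner products. Formulas with repeated lower indices are written in normalized coordinates, and $T=\nabla^3\vphi$.

\begin{proof}[Proof of Claim~\ref{claim:kappa}]
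Let $F$ be the tensor $\partial^k\partial^l\vphi_{ij}$. In normalized coordinates,
\[
F_{ijkl}=\vphi_{ijkl}-P_{ijkl}.
\]
This is symmetric under exchanging the pairs $(i,j)$ and $(k,l)$. Hence $|F|^2=\partial^k\partial^l\vphi_{ij}\,\partial^i\partial^j\vphi_{kl}$, and four integrations by parts give $\|F\|=\|h\|$. By \eqref{eq:hess}, also $\|\nabla^2W\|=\|h\|$.

Let $P'_{ijkl}=P_{ilkj}$. Since $\nabla^4\vphi$ is totally symmetric, $|P-P'|\le2|F|$. As $|P|=|P'|=|B|$, it follows that
\[
2\langle P,P'\rangle\ge2|B|^2-4|F|^2.
\]
Differentiating $B^{ij}=\vphi^{ac}\vphi^{bd}\,\partial^i\vphi_{ab}\,\partial^j\vphi_{cd}$, we obtain
\[
\partial^kB^{ij}=F_{abik}T_{abj}+F_{abjk}T_{abi}-2T_{ack}T_{abi}T_{cbj}.
\]
Thus $\vphi_{ijk}\partial^kB^{ij}=2\langle F,P\rangle-2\langle P,P'\rangle$. By \eqref{eq:ids},
\[
\int\big(|B|^2-\langle B,\nabla^2W\rangle\big)=\int B^{ij}\,\partial^k\vphi_{ijk}=-\int\vphi_{ijk}\,\partial^kB^{ij}\ge\int\big(2|B|^2-4|F|^2-2|F||B|\big).
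\]
Therefore $\|B\|^2\le3\|h\|\|B\|+4\|h\|^2$, which means that $\|B\|\le4\|h\|$. Finally, $\|\nabla^4\vphi\|\le\|F\|+\|P\|\le5\|h\|$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:third}]
Let $\rho=\cL v$, $M^i_j=\vphi^{ia}v_{aj}$ and $s=|\nabla^2v|$, so that $s^2=M^i_jM^j_i$. We have
\[
\partial_kM^i_j=v_{ijk}-T_{iak}v_{aj}.
\]
Let $H_{ijk}$ be the symmetrization of this expression in $i,j$. The antisymmetric part has norm at most $\sqrt\kappa\,s$. Moreover $|\nabla^3v|\le|H|+\sqrt\kappa\,s$, and $|\nabla s|\le|H|$ almost everywhere because $s\,\partial_ks=v_{ij}H_{ijk}$.

The product rule, and two differentiations of $\rho=\vphi^{ab}v_{ab}$, give
\begin{align*}
\cL M^i_j&=\cL(v_{ij})-2T_{iak}v_{ajk}+(\cL\vphi^{ia})v_{aj},\\
\cL(v_{ij})&=\rho_{ij}+T_{abi}v_{abj}+T_{abj}v_{abi}-(\partial_i\partial_j\vphi^{ab})v_{ab}.
\end{align*}
Here $\cL\vphi^{ia}=B_{ia}+W_{ia}$ and $\partial_i\partial_j\vphi^{ab}=-\vphi_{abij}+P_{aibj}+P_{ajbi}$, and both tensors have norm at most $2\kappa$. When we contract with $v_{ij}$, the terms containing third derivatives of $v$ cancel. Hence
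\[
\tfrac12\cL(s^2)=\partial_kM^i_j\,\partial_kM^j_i+M^j_i\,\cL M^i_j\ \ge\ |H|^2+\langle\nabla^2v,\nabla^2\rho\rangle-C\kappa s^2.
\]
Multiply by the Lipschitz function $w=1/(1+s)$ and integrate. The left-hand side becomes $\int w^2s|\nabla s|^2$, which is at most $\int w^2s|H|^2$. Since $w-w^2s=w^2$ and $ws\le1$, we get
\[
\int w^2|H|^2\le-\int w\,\partial^iv_j\,\partial^j\rho_i+C\int\kappa s.
\]
As $\partial^j\partial^iv_j=\partial^i\rho$, the first term on the right equals
\[
\int\big(w|\nabla\rho|^2+\rho_i\,\partial^jw\,\partial^iv_j\big)\le\int\big(|\nabla\rho|^2+w|H||\nabla\rho|\big).
\]
By the Cauchy--Schwarz inequality, $\int w^2|H|^2\le C\|\nabla\rho\|^2+C\int\kappa s$. The same bound holds for $\int w^2|\nabla^3v|^2$, because $w^2\kappa s^2\le\kappa s$. Finally, $\int\kappa s\le10\|h\|\|\cL v\|$ by Claim~\ref{claim:kappa} and \eqref{eq:hess}.
\end{proof}

\end{document}
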